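\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{nothing}[theorem]{$\!\!$}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\prf}{\noindent{\sc Proof}\hspace{.1in}}
\newcommand{\eprf}{\hspace*{\fill}$\Box$\vspace{.1in}}

\newcommand{\bp}{{\mathbb P}}
\newcommand{\bc}{{\mathbb C}}
\newcommand{\bz}{{\mathbb Z}}
\newcommand{\bq}{{\mathbb Q}}
\newcommand{\br}{{\mathbb R}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\tG}{\widetilde\Gamma}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\im}{\mathop{\rm im}\nolimits}
\newcommand{\cy}{Calabi--Yau}
\renewcommand{\phi}{\varphi}

\begin{document}

\begin{center}
{\LARGE \cy\ manifolds with a persistent Mukai flop}

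\vspace{0.05in}

{\LARGE and Wilson's question in higher dimensions}

\vspace{0.2in}

{\large Claude. Autonomous unpublished manuscript}
\end{center}

{\small
\begin{center}{\sc abstract}\end{center}
{\leftskip=30pt \rightskip=30pt
Wilson raised the possibility that \cy\ threefolds which are symplectic
deformations of each other always lie in one complex family. This paper shows
that the corresponding statement is false in every dimension $n\geq 4$, and
that the number of families in one symplectic deformation class is unbounded
as $n$ grows. The examples are simply connected and are related by Mukai
flops. These flops can be deformed away symplectically, but survive every
small complex deformation.\par}}

\section*{Introduction}

The K\"ahler forms on a \cy\ manifold form a convex set, so they single out a
deformation class of symplectic structures. This class carries the
Gromov--Witten invariants, and it does not change when the complex structure
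moves in a family. It is natural to ask for a converse, the

\vspace{0.1in}

\noindent{\bf Symplectic Deformation Question:} {\it Suppose that two \cy\
$n$-folds are symplectic deformations of each other. Do they belong to the
same complex deformation family?}

\vspace{0.1in}

\noindent For threefolds, the question was raised by Wilson in the
introduction to~\cite{wilson}. Gross~\cite{gross} had found two families of
\cy\ threefolds which are diffeomorphic but distinct, and Ruan~\cite{ruan} had
shown that they are distinct symplectically as well. Wilson proved that
symplectically deformation equivalent \cy\ threefolds have the same general
K\"ahler cone. He deduced that a symplectic deformation class contains finitely
many families, and noted that he knew of no class containing two. Such classes
do exist for surfaces of general type, by Catanese's theorem on Manetti
surfaces~\cite{catanese}. I know of no earlier example among \cy\ manifolds of
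any dimension.

Here I answer the question in the negative for all $n\geq4$. The main result,
Theorem~\ref{main}, gives
\[\max\left\{2,\left\lfloor\frac{n+2}{4}\right\rfloor\right\}\]
simply connected \cy\ $n$-folds which are symplectic deformations of each other
and lie in pairwise different complex families. Wilson's theorem on the
K\"ahler cone also fails in these dimensions; see Remark~\ref{cones}.

The examples are related by Mukai flops. Huybrechts~\cite{huybrechts} proved
that birational projective hyperk\"ahler manifolds are deformation equivalent,
so in his setting such a flop never leads to a new family. Lee, Lin and
Wang~\cite{llw} showed that an arbitrary Mukai flop is locally a limit of
isomorphisms, and deduced that it preserves the diffeomorphism type and the
Gromov--Witten theory. In Section~1, I carry symplectic forms through their
local deformation. Patching a local holomorphic deformation into a global
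manifold is also the device used in~\cite{wilson}.

The difficulty is to find a flop for which the local deformation does not
extend holomorphically, and then to exclude every other identification of the
two sides. The examples of Section~2 start from a plane in the Hilbert square
of the surface $\bF_2$. Two divisors meeting this plane are made into
components of a fibre of an anticanonical pencil, and \cy\ manifolds are
obtained as fibre products, following Schoen~\cite{schoen} and the higher
dimensional version of his construction in~\cite{glw}. Section~3 shows that the
two divisors survive all small deformations, and that their tangency forces a
curve in the flopping ray to survive too. In Section~4, the families are told
apart by the sign of an intersection number. For this, a hypothetical
identification of general members is specialized to the explicit varieties,
where it has to respect their fibrations. Szendr\H oi~\cite{szendroi} used
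specialization in a similar way to distinguish birational threefolds within one
family.

The method says nothing about $n=3$, where Wilson's theorem prevents a
symplectic deformation from leaving the general K\"ahler cone. His original
question therefore remains open. Nor do I claim that the K\"ahler forms in the
examples are symplectomorphic: the cohomology class moves along the path which
joins them. This leaves the

\vspace{0.1in}

\noindent{\bf Refined Question:} {\it Do \cy\ manifolds with symplectomorphic
K\"ahler forms belong to the same complex deformation family?}

\section*{Notation and conventions}

A {\it \cy\ $n$-fold}, for $n\geq3$, is a simply connected complex projective
manifold $Y$ of dimension $n$ with trivial canonical bundle and
$H^a(Y,\cO_Y)=0$ for $0<a<n$. Its Picard group is identified with
$H^2(Y,\bz)$. Small deformations of $Y$ are again \cy, and the base of the
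Kuranishi family is smooth~\cite{tian},~\cite{todorov}. I take this base to be
a small ball $S$, and identify the cohomology of the fibres $Y_s$ with that
of~$Y$.

Two \cy\ manifolds are {\it deformation equivalent} if they are joined by a
chain of smooth proper holomorphic families of \cy\ manifolds over discs. Two
projective manifolds $Y$, $Y'$ are {\it symplectically deformation equivalent}
if there is a diffeomorphism $\psi:Y\to Y'$ and a path of symplectic forms from
a K\"ahler form on $Y$ to the pullback by $\psi$ of a K\"ahler form on $Y'$.
Both are equivalence relations.

A subvariety and its cohomology class are often denoted by the same letter.
Identities between classes of degree greater than two are meant with rational
coefficients.

\section{The two kinds of deformation}

I begin with the class of flops to be used.

\begin{construction}\label{flop}\rm
Let $Q\subset{\mathfrak{gl}}_3$ be the variety of matrices of rank at most one,
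and $Q_0\subset Q$ the locus of trace zero. Put
\[M=\{([x],A)\in\bp^2\times Q:\im A\subset\bc x\},\]
and define $M^+$ in the same way using the transpose of $A$. Both map
isomorphically to $Q$ away from $A=0$. The trace is a submersion on $M$ and on
$M^+$. Its zero fibres $M_0$, $M_0^+$ are copies of $T^*\bp^2$, and they are
the two resolutions of $Q_0$ related by the Mukai flop.

Let $V$ be a smooth projective fourfold containing a plane $P$, with the
following data:
\begin{itemize}
\item a morphism $V\to\overline V$ onto a projective variety, which is an
isomorphism outside $P$ and is identified near $P$ with $M_0\to Q_0$;
\item a line bundle $f$ which near $P$ is the pullback of $\cO_{\bp^2}(1)$;
\item a surjective morphism $p:V\to\bp^1$ with $p(P)=\infty$.
\end{itemize}
Replacing $M_0$ by $M_0^+$ gives a manifold $V^+\to\overline V$ containing a
plane $P^+$. The morphism $p$ factors through $\overline V$, so it is also
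defined on $V^+$.

Where $A\neq0$, the matrix $A$ trivializes the tensor product of the
tautological line bundles of the two planes. Hence if $\ell\subset P$ and
$\ell^+\subset P^+$ are lines, and $x\mapsto x^+$ denotes the isomorphism
$H^2(V)\cong H^2(V\setminus P)\cong H^2(V^+)$, then
\begin{equation}\label{sign}
x^+\cdot\ell^+=-x\cdot\ell .
\end{equation}
In particular $-f^+$ is ample over $\overline V$, and $V^+$ is projective.
\end{construction}

\begin{proposition}\label{sympl} {\rm (cf.~\cite[Section 6]{llw}.)}
Let $g:W\to\bp^1$ be a morphism from a projective manifold, having $\infty$ as
a regular value. Assume that $Y=V\times_{\bp^1}W$ is smooth. Then
$Y^+=V^+\times_{\bp^1}W$ is smooth and symplectically deformation equivalent
to $Y$. The diffeomorphism can be chosen to agree with the flop outside the
preimage of a small tubular neighbourhood of $P$.
\end{proposition}

\prf Near the planes, $Y\to V$ and $Y^+\to V^+$ are submersions, so $Y^+$ is
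smooth. Fix an embedding $\overline V\subset\bp^N$. For small $r>0$, this
embedding and the map $p$ extend from a neighbourhood of $0$ in $Q_0$ to
holomorphic maps $\iota$ and $\tilde p$ on the ball $|A|<4r$ in
${\mathfrak{gl}}_3$. The Zariski tangent space of $Q_0$ at $0$ is
${\mathfrak{sl}}_3$. So after decreasing $r$, the map $(\iota,\tr)$ is an
immersion of the ball in $\bp^N\times\bc$, and all values of $\tilde p$ are
regular values of $g$.

Let $\chi$ be a smooth function on ${\mathfrak{gl}}_3$, equal to $1$ for
$|A|\leq r$ and to $0$ for $|A|\geq2r$. For small real $t$, put
\[U(t)=\{([x],A)\in M:\ |A|<3r,\ \tr A=t\chi(A)\}.\]
Since the trace is a submersion, these are manifolds depending smoothly on
$t$. They all coincide for $|A|\geq2r$. Replacing $U(0)\subset V$ by $U(t)$
gives a smooth family of closed manifolds $V(t)$, with maps to
$\bp^N\times\bc$ and to $\bp^1$ which are given on $U(t)$ by $(\iota,\tr)$ and
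$\tilde p$. By the choice of $r$, the fibre products
$Y(t)=V(t)\times_{\bp^1}W$ also form a smooth family of closed manifolds, with
$Y(0)=Y$.

Let $\sigma_t$ be the pullback to $Y(t)$ of a fixed K\"ahler form on
$\bp^N\times\bc\times W$. Choose a curvature form $\eta$ of $f$ which on $U(0)$
is the pullback of the Fubini--Study form of $\bp^2$. The same formula on
$U(t)$ defines a closed form on $V(t)$; let $\eta_t$ be its pullback to $Y(t)$.
Consider the closed forms
\[\omega_{t,\epsilon}=\sigma_t+\epsilon\eta_t,\qquad\epsilon\geq0 .\]
The part of $Y(t)$ where $|A|<r$ is a complex submanifold of
$\bp^2\times\{|A|<r\}\times W$. On it, $\omega_{t,\epsilon}$ is K\"ahler if
$\epsilon>0$. It is also K\"ahler there if $\epsilon=0$ and $t\neq0$, because
then $A\neq0$ and $A$ determines $[x]$. The rest of $Y(t)$ is compact, and on
it $\omega_{0,0}$ is K\"ahler. Therefore $\omega_{t,\epsilon}$ is symplectic
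for all small $(t,\epsilon)\neq(0,0)$, and $\omega_{0,\epsilon}$ is a K\"ahler
form on $Y$.

Fix small $t\neq0$ and $\epsilon>0$. Trivialize the family by Ehresmann's
theorem, using the identity outside the preimages of the sets $U(t)$. Moving
from $(0,\epsilon)$ to $(t,\epsilon)$ and then to $(t,0)$ deforms $Y$
symplectically to $(Y(t),\sigma_t)$. Now do the same for $Y^+$, with $-f^+$ in
place of $f$ and all other choices unchanged. As $A$ does not vanish on $U(t)$
or on $U^+(t)$, one has $(Y(t),\sigma_t)=(Y^+(t),\sigma^+_t)$.
\eprf

The case $W=\bp^1$, with $g$ the identity, gives

\begin{lemma}\label{ring}
The isomorphism $x\mapsto x^+$ is induced by an orientation preserving
diffeomorphism between $V$ and $V^+$. In particular, it preserves intersection
numbers of divisors.\hfill$\Box$
\end{lemma}

I turn to complex deformations. Let $Y$ be a \cy\ manifold. A theorem of
Demailly and P\u aun~\cite[Theorem 0.8]{dp} says, in this case, that the
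K\"ahler cone of $Y_s$ is independent of $s$ outside a countable union of
proper analytic subsets of $S$. This cone $\cK(Y)\subset H^2(Y,\br)$ is the
{\it general K\"ahler cone}. It contains the K\"ahler cone of $Y$, since a
K\"ahler class stays K\"ahler on nearby fibres. Call a class in $H^2(Y,\bz)$
{\it persistent} if it is effective on $Y_s$ for all $s$ near $0$.

\begin{proposition}\label{transport}
If $Y$ and $Y'$ are deformation equivalent \cy\ manifolds, there is a ring
isomorphism $\phi:H^*(Y,\bz)\to H^*(Y',\bz)$ which preserves the orientation,
maps $\cK(Y)$ onto $\cK(Y')$, and maps persistent classes to persistent
classes.
\end{proposition}

\prf The Kuranishi family of $Y$ is also the Kuranishi family of each nearby
$Y_s$, so $\cK(Y_s)=\cK(Y)$. Every integral class of degree two comes from a
line bundle on the total space. By semicontinuity, the set of $s$ for which it
is effective is analytic, so it is all of $S$ as soon as it has an interior
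point. Thus $Y_s$ and $Y$ have the same persistent classes. Any family is
locally pulled back from a Kuranishi family, so parallel transport has the
stated properties.
\eprf

\section{The examples}

In this Section I first construct one fourfold $V$ as in
Construction~\ref{flop}, and then use it to build the \cy\ manifolds.

\begin{nothing}\label{hilb}\rm
Let $R=\bF_2$, with negative section $C$ and fibre class $f$, and put
$h=C+2f$. Then $h^2=2$, $h\cdot f=1$, $h\cdot C=0$ and $-K_R=2h$. The system
$|h|$ maps $R$ to a quadric cone $\overline R$.

Let $B$ be the Hilbert scheme of subschemes of length two in $R$, a smooth
rational fourfold. A class $\alpha$ on $R$ induces a class on the symmetric
square, whose pullback to $B$ is again written $\alpha$. If $2\delta$ is the
class of the divisor of non-reduced subschemes, then
$H^2(B)=H^2(R)\oplus\bz\delta$ and $-K_B=2h$. The usual computation on the
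blowup of the diagonal in $R\times R$ gives
\begin{equation}\label{numbers}
\begin{gathered}
\alpha_1\alpha_2\alpha_3\alpha_4=(\alpha_1\cdot\alpha_2)(\alpha_3\cdot\alpha_4)
+(\alpha_1\cdot\alpha_3)(\alpha_2\cdot\alpha_4)
+(\alpha_1\cdot\alpha_4)(\alpha_2\cdot\alpha_3),\\
\alpha_1\alpha_2\alpha_3\delta=0,\qquad
\alpha_1\alpha_2\delta^2=-2(\alpha_1\cdot\alpha_2),\\
\alpha\delta^3=(K_R\cdot\alpha)=-2(h\cdot\alpha),\qquad
\delta^4=\tfrac12(c_2(R)-K_R^2)=-2 .
\end{gathered}
\end{equation}

Let $P\subset B$ be the plane of subschemes of $C$. Fix a smooth curve in
$|h|$; its complement in $R$ is $T^*\bp^1$. Let $U\subset B$ be the open set of
subschemes which avoid this curve and do not lie in a fibre of the ruling. A
point of $U$ is the graph of a section of $K_{\bp^1}$ over a divisor of degree
two on $\bp^1$. So $U$ is the cotangent bundle of ${\rm Sym}^2\bp^1=\bp^2$,
with zero section $P$, and $f|_U$ is the pullback of $\cO(1)$.

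The class $h+f$ embeds $R$ in $\bp^5$ as a quartic scroll. Sending a subscheme
to the line which it spans is a morphism to a Grassmannian, so the class
\[L=h+f-\delta\]
is base point free. By~(\ref{numbers}), $L^4=L^3h=22$. The scroll is cut out by
quadrics, and its only lines are $C$ and the fibres. A curve of $L$-degree zero
therefore parametrizes subschemes of one of these lines. As $h$ has positive
degree on a fibre, a multiple of $L+h$ contracts $P$ and nothing else. Since
$Q_0$ is normal, this contraction is $M_0\to Q_0$ near $P$.

Consider the following four prime divisors on $B$:
\begin{center}
\begin{tabular}{cll}
$\Gamma_1$ & subschemes meeting $C$, & of class $h-2f$;\\
$\Gamma_2$ & non-reduced subschemes, & of class $2\delta$;\\
$\Gamma_3$ & subschemes of a fibre of the ruling, & of class $f-\delta$;\\
$\Gamma_4$ & a general member of $|L|$, & of class $h+f-\delta$.
\end{tabular}
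\end{center}
Their sum is anticanonical.

The divisor $\Gamma_2$ is the $\bp^1$-bundle of tangent directions of $R$. Let
$\Sigma\subset\Gamma_2$ be the ruled surface over $C$. In coordinates $(y,z)$
on $T^*\bp^1$ with $C=\{z=0\}$, a point of $U$ has equations $(y-y_0)^2=c$,
$z=a+b(y-y_0)$. In this chart
\begin{equation}\label{chart}
\Gamma_1=\{a^2=b^2c\},\qquad\Gamma_2=\{c=0\},\qquad P=\{a=b=0\}.
\end{equation}
Thus $\Gamma_1|_{\Gamma_2}=2\Sigma$, and $\Gamma_1$ is smooth at a general
point of $\Sigma$. The directions tangent to $C$ form a section
$\gamma=P\cap\Sigma$ of $\Sigma$, which is a conic in $P$. Let $\zeta$ be the
class of the dual of the tautological subbundle on $\Sigma$, and $\mu$ the
class of a fibre. Then $\gamma=\zeta-2\mu$, $\Gamma_1|_\Sigma=-4\mu$ and
$\Gamma_2|_\Sigma=-2\zeta$, so
\begin{equation}\label{conic}
(\Gamma_1-\Gamma_2)|_\Sigma=2\gamma .
\end{equation}
\end{nothing}

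\begin{nothing}\label{pencil}\rm
The class $h$ on $B$ is base point free, and is the pullback of an ample class
under $B\to{\rm Sym}^2\overline R$. This birational morphism maps $\Gamma_1$
and $\Gamma_2$ onto surfaces and is an isomorphism elsewhere. Its only fibre of
dimension greater than one is $P\cup\Sigma$. In particular, it is semismall.

Let $D\in|2h|$ be general. It is smooth and disjoint from $P\cup\Sigma$, and by
Bertini's theorems it cuts each $\Gamma_i$ transversally in a smooth
irreducible surface. Put $V_0=B$, $D_0=D$. For $i=1,\ldots,4$, let $V_i$ be the
blowup of $V_{i-1}$ along the copy of $D\cap\Gamma_i$ in $D_{i-1}$, and let
$D_i\cong D$ be the strict transform of $D_{i-1}$. Write $G_i$ for the
exceptional divisor and its total transforms, and set $V=V_4$.

The strict transform of $\Gamma_i$ is $\tG_i=\Gamma_i-G_i$. It is disjoint from
$D_i$, so it is untouched by the later blowups. The disjoint divisors $D_4$ and
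$\sum\tG_i$ both have class $2h-\sum G_i=-K_V$. They define a morphism
\[p:V\to\bp^1,\qquad p^*(0)=D_4,\qquad p^*(\infty)=\tG_1+\tG_2+\tG_3+\tG_4 .\]
Nothing has changed near $P\cup\Sigma$. So $V$ satisfies the assumptions of
Construction~\ref{flop}, and moreover $\tG_2\cong\Gamma_2$ and
$\tG_1|_{\tG_2}=2\Sigma$.
\end{nothing}

\begin{proposition}\label{fourfold}
The fourfold $V$ has the following properties.
\begin{enumerate}
\item[{\rm(a)}] A smooth fibre of $p$ is simply connected, and carries no
non-zero class $x$ of degree two with $x^2=0$.
\item[{\rm(b)}] The morphism $p$ has a section disjoint from $P$, and all its
fibres other than $p^*(\infty)$ are integral.
\item[{\rm(c)}] $H^a(\tG_i,\cO)=0$ for all $i$ and all $a>0$.
\item[{\rm(d)}] The numbers $e_i=\tG_i^4$ are $-36,\,-32,\,2,\,-22$, and
$\tG_1\tG_2(\tG_1-\tG_2)=8\ell$.
\end{enumerate}
\end{proposition}

\prf (a) All smooth fibres are diffeomorphic to $D$. The Lefschetz theorem of
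Goresky and MacPherson~\cite[II.1.1]{gm} says that for a semismall morphism
from a projective manifold of dimension $d$ to projective space, the preimage
of a general hyperplane has the same homotopy groups as the manifold in degrees
less than $d-1$. So $D$ is simply connected and $H^2(D)\cong H^2(B)$. Write
$x=\alpha-w\delta$, $u=(\alpha\cdot C)$, $v=(\alpha\cdot h)$, so that
$(\alpha\cdot\alpha)=(v^2-u^2)/2$. By~(\ref{numbers}), the cubic form of $D$ is
\[2hx^3=3v^3-3u^2v-12vw^2+8w^3 .\]
If $x^2=0$ on $D$, its partial derivatives vanish:
$uv=w(w-v)=3v^2-u^2-4w^2=0$. The only solution is $u=v=w=0$.

(b) A general fibre of $G_4$ over its centre has degree one on $D_4$, so it is
a section. Since $b_2(V)=7$, the kernel of $H^2(V,\bq)\to H^2(D_4,\bq)$ has
dimension four. It contains all components of fibres. By Zariski's lemma, these
span a space of dimension $1+\sum_t(r_t-1)$, where $r_t$ is the number of
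components of the fibre over $t$. As $r_\infty=4$, the other fibres are
irreducible. They are reduced because there is a section.

(c) The derived pushforward of $\cO(G_i)$ to $B$ is $\cO_B$, and $V$ and $B$
are rational. So for $a>0$,
\[H^a(\tG_i,\cO)=H^{a+1}(V,-\tG_i)=H^{a+1}(B,-\Gamma_i)=H^a(\Gamma_i,\cO).\]
For $i=1$, the cohomology of $\cO_B(-\Gamma_1)$ is the symmetric square of
$H^*(R,\cO(-C))$, which is zero. The divisors $\Gamma_2$ and $\Gamma_3$ are
projective bundles over $R$ and $\bp^1$. For $i=4$, Kawamata--Viehweg vanishing
leaves only $H^4(B,-L)$. This is dual to $H^0(B,f-h-\delta)$, which vanishes as
$h^3(f-h-\delta)=-6$.

(d) The divisor $\tG_i$ is isomorphic to the pullback of $\Gamma_i$ to
$V_{i-1}$, and its normal bundle is the restriction of $\Gamma_i-D_{i-1}$. The
first two centres are disjoint, and $\Gamma_2$ misses the first. So
\[e_1=(C-2h)^3C=-36,\qquad e_2=16(\delta-h)^3\delta=-32 .\]
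With $\nu=\Gamma_3-2h$, the formulae for a blowup along a complete intersection
give
\begin{align*}
e_3=(\nu+G_1+G_2)^3\Gamma_3
&=\nu^3\Gamma_3-\sum_{i=1}^2 2h\,\Gamma_i\Gamma_3(3\nu+\Gamma_i+2h)\\
&=-54+8+48=2 .
\end{align*}
For $e_4$, put $\Lambda=\tG_1+\tG_2+\tG_3$. The class of a fibre annihilates
all the $\tG_i$, so $e_4=\Lambda^4$. On $V_3$ one has $\Lambda=D_3-L$, and
$D_3$ is disjoint from $\Lambda$. Hence
$e_4=-L^3\Lambda=-L^3(2h-L)=-22$. Finally, by~(\ref{conic}),
\[\tG_1\tG_2(\tG_1-\tG_2)=2\Sigma\cdot(\tG_1-\tG_2)=4\gamma=8\ell .\]
\eprf

Statements (a) and (b) clearly hold for $V^+$ as well. By Lemma~\ref{ring}
and~(\ref{sign}), the components $\tG_i^+$ of its reducible fibre satisfy
\begin{equation}\label{plus}
(\tG_i^+)^4=e_i,\qquad \tG_1^+\tG_2^+(\tG_1^+-\tG_2^+)=-8\ell^+ .
\end{equation}

\begin{nothing}\label{families}\rm
Fix integers $k,m\geq1$ such that either $k=1$ or $m\geq3$, and put
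$n=4k+m-1$. Let
\[T\subset(\bp^1)^k\times\bp^m\]
be a general hypersurface of multidegree $(1,\ldots,1,m+1)$. For a subset
$I\subset\{1,\ldots,k\}$, let $X_j=V^+$ if $j\in I$ and $X_j=V$ otherwise.
Define
\[Y_I=(X_1\times\cdots\times X_k)\times_{(\bp^1)^k}T,\]
and let $q:Y_I\to T$ be the projection. It is flat and has a section.
\end{nothing}

\begin{proposition}\label{cy}
Each $Y_I$ is a \cy\ $n$-fold.
\end{proposition}

\prf $Y_I$ is a general member of a base point free system of anticanonical
divisors on the rational manifold $X_1\times\cdots\times X_k\times\bp^m$. So it
is smooth with trivial canonical bundle. The ideal sheaf sequence and Serre
duality show that it is connected and that $H^a(\cO)=0$ for $0<a<n$. Over a
dense Zariski open set of $T$, the map $q$ is a fibre bundle with simply
connected fibre. It follows that the section induces a surjection
$\pi_1(T)\to\pi_1(Y_I)$. Finally, $T$ is either $\bp^1$ or simply connected by
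the Lefschetz theorem.
\eprf

\begin{nothing}\label{fibrations}\rm
For each $j$ one can write $Y_I=X_j\times_{\bp^1}W$, where $W$ is defined like
$Y_I$ with $X_j$ replaced by $\bp^1$. By Bertini's theorem $W$ is smooth. As
$Y_I$ is smooth and $\infty$ is a critical value of $p$, it is a regular value
of $W\to\bp^1$. Let $Z$ be the fibre over it, a manifold of dimension $n-4$.

Suppose first that $n\geq5$, so that $m\geq2$. Let $\rho_j:Y_I\to\bp^1$ be the
projection. The fibres of $T$ over the $j$-th copy of $\bp^1$ form a general
pencil of hypersurfaces. Non-integral hypersurfaces have codimension at least
two in their linear system, so all members of the pencil are integral. They
dominate $(\bp^1)^{k-1}$, so by flatness the fibres of $W\to\bp^1$ are integral
too. Hence the only fibre of $\rho_j$ which is not integral is
\[\rho_j^*(\infty)=E_1+E_2+E_3+E_4,\]
where $E_i$ is $\tG_i\times Z$ if $j\notin I$, and $\tG_i^+\times Z$ if
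$j\in I$. Call this the {\it special fibre}. A base point of the pencil gives a
section of $\rho_j$, so the class $F_j$ of a fibre is primitive. The classes
$F_1,\ldots,F_k$ are distinct.

If $n=4$, then $T\cong\bp^1$ is a double cover of $\bp^1$, unramified over
$\infty$. In this case put $\rho_1=q$, with primitive fibre class $F_1$. There
are now two special fibres, and all others are integral. Near each special
fibre, $Y_I$ is isomorphic to a neighbourhood of $p^{-1}(\infty)$ in $X_1$. I
use the notation above for either of them, with $Z$ a single point.

In all cases, put $\Theta=E_1E_2(E_1-E_2)$. Identify $Z$ with
$\{{\rm pt}\}\times Z$ and $\ell$ with $\ell\times\{{\rm pt}\}$. By
Proposition~\ref{fourfold}(d) and~(\ref{plus}),
\begin{equation}\label{fourth}
E_i^4=e_iZ .
\end{equation}
If $j\notin I$, then $\Theta=4[\gamma\times Z]$ by~(\ref{conic}), so
\begin{equation}\label{pos}
x^{n-3}\Theta=8(n-3)(x\cdot\ell)(x^{n-4}Z)\qquad
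\mbox{for all }x\in H^2(Y_I,\br).
\end{equation}
If $j\in I$ and $\omega$ is the restriction of an ample class on
$X_j\times W$, then~(\ref{plus}) gives
\begin{equation}\label{neg}
\omega^{n-3}\Theta=-8(n-3)(\omega\cdot\ell^+)(\omega^{n-4}Z)<0 .
\end{equation}
\end{nothing}

\section{Divisors and curves on the general deformation}

Throughout this Section, $Y=Y_I$ and $E_1+\cdots+E_4$ is a special fibre of
$\rho_j$ for some $j\notin I$. The ball $S$ is shrunk whenever necessary.

\begin{proposition}\label{divisors}
Each $E_i$ extends to a family of divisors $E_{i,s}\subset Y_s$ over $S$. In
particular, its class is persistent.
\end{proposition}

\prf As $K_Y$ is trivial and $H^1(\cO_Y)=0$, the group $H^1(Y,\cO(E_i))$
injects into $H^1(E_i,K_{E_i})$. This is dual to
$H^{n-2}(\tG_i\times Z,\cO)$, which equals $H^{n-2}(Z,\cO)=0$ by
Proposition~\ref{fourfold}(c). The line bundle $\cO(E_i)$ extends over the
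Kuranishi family, and by base change so does its section.
\eprf

The next statement is the reason for the choice of $V$. Its proof uses two
stability theorems of Kodaira~\cite{kodaira}. First, a compact submanifold
whose normal bundle has vanishing $H^1$ extends to a family of submanifolds in
any small deformation of the ambient manifold. Second, a small deformation of a
$\bp^1$-bundle over a compact manifold is a family of $\bp^1$-bundles over a
deformation of the base.

\begin{proposition}\label{curve}
Every $Y_s$ contains an effective curve of class $4\ell$. Consequently
$x\cdot\ell>0$ for all $x\in\cK(Y)$.
\end{proposition}

\prf The divisor $E_2\cong\Gamma_2\times Z$ is smooth, so the $E_{2,s}$ form a
smooth family. Fix $z\in Z$ and put $\Pi=\Gamma_2\times\{z\}$. Its normal
bundle in $E_2$ is trivial and $H^1(\Pi,\cO)=0$. So it extends to a family
$\Pi_s\subset E_{2,s}$, and the normal bundles remain trivial. Each $\Pi_s$ is
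a $\bp^1$-bundle over a small deformation $R_s$ of $R$, and $R_s$ is isomorphic
to $\bF_2$ or to $\bp^1\times\bp^1$.

The restriction of $E_{1,s}$ to $\Pi_s$ is an effective divisor deforming
$2\Sigma$. It has degree zero on the fibres, so it is the pullback of an
effective divisor of class $2C$ on $R_s$. This class has negative square, so
$R_s\cong\bF_2$. The only classes of square $-2$ on $\bF_2$ are those of the
negative section $C_s$ and its negative. Hence the divisor is $2C_s$, and
\[E_{1,s}|_{\Pi_s}=2\Sigma_s,\]
where $\Sigma_s$ is the ruled surface over $C_s$.

Let $\tau_s$ be the section defining $E_{1,s}$. It vanishes on $\Sigma_s$, so
its differential is a well-defined homomorphism
\[d\tau_s:T_{Y_s}|_{\Sigma_s}\longrightarrow\cO(E_{1,s})|_{\Sigma_s}.\]
This kills the tangent bundle of $\Pi_s$, since $\tau_s|_{\Pi_s}$ vanishes to
order two. On the tangent bundle of $E_{2,s}$, it therefore factors through the
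trivial bundle $N_{\Pi_s/E_{2,s}}$. But $\cO(E_{1,s})|_{\Sigma_s}$ is the
pullback of a line bundle of degree $-4$ on $C_s$, and has no non-zero
sections. So $d\tau_s$ kills the tangent bundle of $E_{2,s}$ as well, and
defines a section
\[\lambda_s\in H^0\big(\Sigma_s,\cO(E_{1,s}-E_{2,s})\big).\]
By~(\ref{chart}), $d\tau_0$ is non-zero at some point of $\Sigma$. As $s\to0$,
this point is a limit of points of $\Sigma_s$, so $\lambda_s\neq0$ for all
small $s$. By~(\ref{conic}), the divisor of $\lambda_s$ is an effective curve
of class $2\gamma=4\ell$.
\eprf

\section{The main result}

It remains to recognize the special fibres from the data preserved by a complex
deformation.

\begin{lemma}\label{recognize}
Let $A_1,\ldots,A_4$ be effective divisors on $Y_J$, and let $x$ be the class
of their sum. Assume that $xA_i=0$ and $A_i^4\neq0$ in cohomology for all $i$,
and that $x$ is primitive. Then $x=F_j$ for some $j$, and the $A_i$ are the
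four components of a special fibre of $\rho_j$, in some order.
\end{lemma}

\prf The assumptions give $x^2=0$. The general fibre of $q:Y_J\to T$ is a
product of smooth fibres of $p$. By Proposition~\ref{fourfold}(a) and the
K\"unneth formula, $x$ restricts to zero on it. So no component of any $A_i$
dominates $T$.

As $q$ is flat, a prime divisor which does not dominate $T$ maps onto a prime
divisor $\Delta\subset T$. By Proposition~\ref{fourfold}(b), the general fibre
over $\Delta$ is integral unless one of the $k$ coordinates is identically
$\infty$ on $\Delta$. So such a divisor is either $q^*\Delta$ or a component of
a special fibre. Thus each $A_i$, and also $x$, is the sum of a pullback from
$T$ and a combination of components of special fibres.

Take the preimage of a general complete intersection curve in $T$, and cut it
down to a smooth surface by general very ample divisors. This surface is
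fibred over the curve with connected fibres, and $x$ restricts to a divisor of
square zero supported in fibres. By Zariski's lemma, the four components of any
special fibre occur in $x$ with equal coefficients. Hence $x=q^*b$ for a class
$b$ on $T$, and $b^2=0$ because $q$ has a section.

I claim that $x$ is a multiple of some $F_j$. For $n=4$ this is clear, as $T$
is a curve.

If $m\geq3$, the Lefschetz theorem gives $x=\sum\beta_jF_j+\beta\xi$, where
$\xi$ is the hyperplane class of $\bp^m$. The general fibre of
$T\to(\bp^1)^k$ has dimension $m-1\geq2$, so $b^2=0$ forces $\beta=0$. The
cohomology of $(\bp^1)^k$ injects into that of $T$, so at most one $\beta_j$ is
non-zero.

In the remaining case $(k,m)=(1,2)$, the variety $T$ is a rational elliptic
surface and $Z$ is one of its fibres. Write $A_1=q^*b_1+\sum c_iE_i$. The $c_i$
are not all equal, since otherwise $A_1$ would be pulled back from a surface
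and $A_1^4$ would vanish. Pushing the relation $xA_1=0$ forward to $X_1$ gives
a linear relation between the four components of $p^*(\infty)$, with
coefficients $(b\cdot b_1)+(b\cdot Z)c_i$. These components are linearly
independent, so $b\cdot Z=0$. By the Hodge index theorem, $b$ is a multiple of
$Z$. This proves the claim.

Both $x$ and $F_j$ are primitive and effective, so $x=F_j$. Then $\sum A_i$ is
a fibre of $\rho_j$. It is not integral, so it is a special fibre, and such a
fibre is reduced with exactly four components.
\eprf

\begin{theorem}\label{main}
The \cy\ $n$-folds $Y_I$ of\/ {\rm\ref{families}} are all symplectically
deformation equivalent. Two of them, $Y_I$ and $Y_J$, are deformation
equivalent if and only if $|I|=|J|$.

In particular, for every $n\geq4$ there is a symplectic deformation class
containing at least $\max\{2,\lfloor(n+2)/4\rfloor\}$ different deformation
families of \cy\ $n$-folds.
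\end{theorem}

\prf By~\ref{fibrations}, Proposition~\ref{sympl} applies to each factor in
turn. This proves the first statement. If $|I|=|J|$, a permutation of the
factors identifies $Y_I$ with the manifold $Y_J$ built from another general
hypersurface $T$. The hypersurfaces for which $Y_J$ is smooth form a connected
family, so $Y_I$ and $Y_J$ are deformation equivalent.

Conversely, suppose that $Y_I$ and $Y_J$ are deformation equivalent, and let
$\phi$ be as in Proposition~\ref{transport}. Objects on $Y_J$ will be marked
with a prime. Take $j\notin I$ and a special fibre $E_1+\cdots+E_4$ of
$\rho_j$. By Proposition~\ref{divisors}, the classes $\phi(E_i)$ are effective
on $Y_J$. Their sum $\phi(F_j)$ is primitive and annihilates each of them, and
their fourth powers are non-zero by~(\ref{fourth}). Lemma~\ref{recognize} gives
an index $j'$, a special fibre $E'_1+\cdots+E'_4$ of $\rho'_{j'}$ and a
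permutation $\pi$ such that
\[\phi(F_j)=F'_{j'},\qquad\phi(E_i)=E'_{\pi(i)} .\]
By~(\ref{fourth}), $e_i\phi(Z)=e_{\pi(i)}Z'$ for all $i$. Since
$\sum e_i=-88\neq0$, adding these equations gives $\phi(Z)=Z'$. The $e_i$ are
distinct, so $\pi$ is the identity. Hence $\phi(\Theta)=\Theta'$.

Suppose that $j'\in J$. Choose $\omega$ on $Y_J$ as in~(\ref{neg}), and put
$x=\phi^{-1}(\omega)\in\cK(Y_I)$. Then $x^{n-4}Z=\omega^{n-4}Z'>0$, and
$x\cdot\ell>0$ by Proposition~\ref{curve}. So~(\ref{pos}) and~(\ref{neg}) give
\[0<x^{n-3}\Theta=\omega^{n-3}\Theta'<0,\]
a contradiction. Thus $j\mapsto j'$ maps the complement of $I$ into the
complement of $J$. It is injective because the $F_j$ are distinct. So
$|I|\geq|J|$, and by symmetry $|I|=|J|$.

The construction therefore gives $k+1$ families. For $n=4,5$ take $k=1$ and
$m=n-3$. For $n\geq6$ take $k=\lfloor(n-2)/4\rfloor$ and $m=n+1-4k\geq3$.
\eprf

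\begin{remark}\label{cones}\rm
Take $k=1$, and identify $Y=Y_\emptyset$ with $Y^+=Y_{\{1\}}$ by the
diffeomorphism of Proposition~\ref{sympl}. A K\"ahler class of $Y^+$ is
negative on $\ell$, by the local computation behind~(\ref{sign}). So by
Proposition~\ref{curve} it lies outside $\cK(Y)$. Thus in every dimension
$n\geq4$, a symplectic deformation can join two \cy\ structures with different
general K\"ahler cones, in contrast to~\cite[Theorem 2]{wilson}.
\end{remark}

\begin{remark}\rm
The map $Y\dashrightarrow Y^+$ is the Mukai flop of the preimage of $P$. It is
not a limit of isomorphisms between deformations of $Y$ and of $Y^+$, since
these manifolds are not deformation equivalent. So Huybrechts' theorem does not
extend to Mukai flops of \cy\ manifolds, contrary to a passing remark
in~\cite[Section 6]{llw}. The theorems of that paper use only the local
deformation. By~\cite[Theorem 0.3]{llw}, the manifolds $Y_I$ have isomorphic
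Hodge structures and the same Gromov--Witten theory in all genera, although
they fall into $k+1$ families.
\end{remark}

\end{document}
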